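# Exact Threshold for the Transition from Amplitude Death to Oscillation Death in Networks of Chua's Circuits

Claude

*Autonomous unpublished manuscript*

A transition from amplitude death (AD) to oscillation death (OD) has been reported in two Chua's circuits with mean field diffusive (MFD) and direct coupling. Here the transition is proved, its threshold is found in closed form, and it is extended to networks. A sharp condition on the MFD coupling first ensures that oscillations die from every initial state. AD and OD then coexist, and the transition is a switch in the state reached from small initial data. Below an explicit coupling $g_c$, identical circuits on any connected graph reach AD with probability tending to one. Above $g_c$ they reach OD. This holds on regular bipartite graphs without further restriction, and on every connected graph when the mean field and direct couplings are weak or the diffusion is strong. In those two regimes the exact power law for the probability of AD is obtained. For two weakly coupled non-identical circuits, the slower growth rate fixes the threshold.

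PACS numbers: 05.45.Xt, 05.45.Ac, 02.30.Hq

## I. INTRODUCTION

Interaction can bring a population of oscillators to rest. The units may stop at a common level, which is called amplitude death (AD), or at different levels, which is called oscillation death (OD) [1–3]. The first state is used for stabilization, and the second is a model of differentiation.

Koseska et al. [4] found that AD can turn into OD through a symmetry breaking bifurcation. The same route was found under mean field diffusive (MFD) coupling [5]. Nandan et al. [6] extended the transition to globally coupled networks by a two-cluster reduction and eigenvalue analysis. Basins of coexisting death states were estimated numerically in [7]. After studies of AD under MFD coupling [8], Chakraborty [9] reported an AD-OD transition in two Chua's circuits to which a very weak direct coupling was added. The evidence was simulation and experiment, and the effect was attributed to a loss of stability of AD. These studies do not prove which state a network actually reaches.

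In this paper we answer that question for the model of [9] with any number of circuits. We give a sharp global quenching condition and show that AD keeps its stability at weak direct coupling. We then prove that a sharp transition nevertheless occurs when the circuits are switched on from near rest. Its threshold is Eq. (11), and its exact exponent is Eq. (12). The simulation parameters of [9] for identical circuits lie within the range proved.

Several ingredients have precedents. Steady patterns in chains of Chua's circuits were studied by Nekorkin and Chua [10], and convergence in networks of bistable units was recently proved by Villani and Scardovi [11]. Our Lyapunov function is of the Lur'e type, a potential plus a quadratic form [12]. It is classical that small perturbations leave an unstable state along its fastest direction [13]. Exponents of the form (12) occur in the exit problem of Bakhtin and Chen [14], and cusp-shaped basins occur in [15]. Exit results, however, describe only how a trajectory leaves a neighborhood of the unstable state. On a general graph, no symmetry prevents it from ending in AD afterwards. We close this gap with an exact sum rule and a trapping estimate that is uniform in the network size.

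Section II formulates the equations. Section III treats quenching and then the transition, for identical and for non-identical circuits. Section IV compares the results with [9], and Section V concludes.

## II. SYSTEM EQUATION FORMULATION

A single normalized Chua's circuit obeys $\dot x=\alpha[y-h(x)]$, $\dot y=x-y+z$, $\dot z=-\beta y$. Here $h(x)=x+f(x)$, and $f$ is the diode characteristic. For the three-segment diode of the double scroll,

$$h(x)=-Ax+(A+B)\varphi(x),\qquad \varphi(x)=x-\tfrac12\left(|x+1|-|x-1|\right),\qquad A,B>0. \tag{1}$$

The slope of $h$ is $-A$ for $|x|<1$ and $B$ for $|x|>1$. Its zeros are $0$ and $\pm x_*$, where $x_*=1+A/B$.

Now place $N\ge2$ circuits on a connected undirected graph with nonnegative weights. Its Laplacian $L$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N=\lambda$ and orthonormal eigenvectors $v_k$. With $\bar y=N^{-1}\sum_i y_i$, the coupled system is

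$$\dot x_i=\alpha_i\left[y_i-h_i(x_i)+r_ig(Lx)_i\right], \tag{2a}$$

$$\dot y_i=\gamma_i\left[x_i-y_i+z_i+r_id(m\bar y-y_i)\right], \tag{2b}$$

$$\dot z_i=-\beta_iy_i. \tag{2c}$$

The constants $\alpha_i,\beta_i,\gamma_i,r_i,d$ are positive, and $0<m<1$. Unless stated otherwise, $h_i$ has the form (1) with slopes $A_i,B_i$. For two circuits joined by a unit link, this is Eq. (6) of [9] with $d_i=r_id$ and $g_i=r_ig$. As in that equation, $g>0$ is repulsive.

For *identical* circuits we drop the subscripts, take $\gamma=r=1$, and write

$$c_\parallel=1+d(1-m),\qquad c_\perp=1+d.$$

Put $(X_i,Y_i,Z_i)=(x_i,y_i,z_i)/\sqrt{r_i}$. Then (2) becomes

$$\boldsymbol\alpha^{-1}\dot X=Y-\nabla U(X),\qquad Q\dot Y=X+Z-CY,\qquad \dot Z=-\boldsymbol\beta Y. \tag{3}$$

Here $\boldsymbol\alpha$, $\boldsymbol\beta$, $Q$ are diagonal with entries $\alpha_i$, $\beta_i$, $1/\gamma_i$, and

$$C_{ij}=(1+r_id)\delta_{ij}-\frac{dm}{N}\sqrt{r_ir_j},\qquad \Lambda_{ij}=\sqrt{r_ir_j}\,L_{ij},$$

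$$U=\sum_i\frac1{r_i}\int_0^{x_i}h_i(s)\,ds-\frac g2\,X\cdot\Lambda X.$$

The steady states are given by $Y=0$, $Z=-X$, $\nabla U=0$. A steady state with all $|x_i|>1$ is called **AD** if all $x_i$ have the same sign, and **OD** otherwise. For equal diodes, the AD states considered below are exactly the homogeneous states $x_i\equiv\pm x_*$.

## III. ANALYTICAL RESULTS

### A. Quenching from every initial state

Suppose that there are $0<\sigma\le1$ and $\theta>0$ such that, with $a=(1+\sigma)/2$,

$$\sigma\boldsymbol\beta>a^2\boldsymbol\alpha,\qquad 2\theta C>\sigma Q+\theta^2\boldsymbol\alpha \tag{4}$$

in the sense of positive definite matrices. This condition does not involve the diodes, the graph or $g$. Since $a^2\ge\sigma$, it implies $\alpha_i<\beta_i$.

**Theorem 1.**

(a) Under (4), every bounded solution approaches the set of steady states, for any $g$ and any locally Lipschitz $h_i$.

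(b) For identical circuits with $\alpha<\beta$, condition (4) holds if

$$c_\parallel>c_*:=\sqrt\beta-\sqrt{\beta-\alpha}. \tag{5}$$

If (5) fails, the network has nonconstant periodic solutions for some diode of the form (1).

*Proof.* (a) Let $u=\dot X$ and $p=\dot Y=Q^{-1}(X+Z-CY)$. Then $(X,Y,p)$ are linear coordinates on the phase space, and

$$Q\dot p+Cp+\boldsymbol\beta Y=u,\qquad \dot U=u\cdot Y-u\cdot\boldsymbol\alpha^{-1}u.$$

Define $V=U+S$, where

$$S=\sigma\left(Y\cdot Qp+\tfrac12Y\cdot CY\right)+\theta\left(p\cdot Qp+Y\cdot\boldsymbol\beta Y-aY\cdot\boldsymbol\alpha Y\right).$$

Differentiation gives

$$\dot S=\sigma\left(p\cdot Qp+u\cdot Y-Y\cdot\boldsymbol\beta Y\right)+2\theta\left(u\cdot p-p\cdot Cp-aY\cdot\boldsymbol\alpha p\right).$$

Completing the square in $u$,

$$\dot V=-\left|\boldsymbol\alpha^{-1/2}u-\boldsymbol\alpha^{1/2}(aY+\theta p)\right|^2-Y\cdot(\sigma\boldsymbol\beta-a^2\boldsymbol\alpha)Y-p\cdot(2\theta C-\sigma Q-\theta^2\boldsymbol\alpha)p. \tag{6}$$

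Thus $\dot V\le0$, with equality only if $Y=p=u=0$, that is, only at steady states. LaSalle's invariance principle gives (a).

For later use, $S$ is positive definite in $(Y,p)$. Indeed,

$$S=\theta\left|Q^{1/2}\left(p+\frac{\sigma}{2\theta}Y\right)\right|^2+Y\cdot\left[\frac{\sigma}{4\theta}(2\theta C-\sigma Q)+\theta(\boldsymbol\beta-a\boldsymbol\alpha)\right]Y,$$

and $\boldsymbol\beta>(a^2/\sigma)\boldsymbol\alpha\ge a\boldsymbol\alpha$.

(b) The least eigenvalue of $C$ is $c_\parallel$. The function $4\sigma/(1+\sigma)^2$ increases on $(0,1]$ and equals $\alpha/\beta$ at $\sigma=c_*^2/\alpha<1$. Take $\sigma$ slightly larger than this, and $\theta=\sqrt{\sigma/\alpha}$. The first inequality in (4) then holds. The second reads $c_\parallel>\sqrt{\sigma\alpha}$, which follows from (5).

For the converse, consider synchronous motion near $x_*$. With $c=c_\parallel$ and $b=\alpha B$, its characteristic polynomial is

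$$s^3+(c+b)s^2+(\beta-\alpha+bc)s+b\beta.$$

The Routh–Hurwitz quantity $(c+b)(\beta-\alpha+bc)-b\beta$ equals

$$\Delta(b)=c\left(b-\sqrt{\beta-\alpha}\right)^2+b\left[\left(c+\sqrt{\beta-\alpha}\right)^2-\beta\right]. \tag{7}$$

If $c\le c_*$, then $\Delta(0)>0\ge\Delta(\sqrt{\beta-\alpha})$, so $\Delta(b)=0$ for some $b>0$. For that slope there is a pair of nonzero imaginary roots. The equations are linear near $x_*$, so periodic solutions exist. ∎

We next restrict the direct coupling by

$$g\ge0,\qquad \operatorname{diag}(B_i)-g\Lambda>0. \tag{8}$$

For identical circuits this means $0\le g\lambda<B$.

**Theorem 2.** Under (4) and (8), every solution converges to a steady state. All AD and OD states are exponentially stable. A steady state with some $|x_i|<1$ and no $|x_j|=1$ attracts only a set of measure zero.

*Proof.* We have $\int_0^xh_i\ge B_ix^2/2-(A_i+B_i)|x|$. By (8), the sublevel sets of $V$ are compact, so solutions are bounded, uniformly over bounded sets of initial data.

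In each of the $3^N$ linear regions, the Hessian of $U$ is $\operatorname{diag}(h_i')-g\Lambda$. It is negative definite on the coordinates with $|x_i|<1$ and positive definite on the others, so it is nonsingular. The steady states are therefore finite in number, and Theorem 1 gives convergence.

Near an AD or OD state, the increment of $V$ is a positive definite quadratic form and $\dot V$ is negative definite. This gives exponential stability.

Near a steady state of the last kind, $V$ takes smaller values, so its linearization is not asymptotically stable. Every solution converging to it eventually lies in a fixed proper affine subspace. The time-$n$ maps of the flow are bi-Lipschitz, so the union of the preimages of this subspace has measure zero. ∎

At $g=0$ all $2^N$ sign patterns are already stable steady states, and they persist for small $g$. For identical circuits, AD remains stable up to $g\lambda=B$. Beyond that value the Hessian has a negative direction in every region, so no steady state off the breakpoints is asymptotically stable. A transition at weak direct coupling therefore cannot be a bifurcation of AD.

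### B. Switch-on: trapping and a sum rule

We model switch-on by the initial state $\varepsilon\Xi$, where $\Xi$ is uniform on $[-1,1]^{3N}$. Let $P_{AD}$ and $P_{OD}$ be the probabilities of converging to AD and to OD. Throughout, $\varepsilon$ is small and $K$ denotes positive constants independent of $\varepsilon$. The sign $\asymp$ means equality up to two such constant factors.

Consider first one circuit $W=(x,y,z)$ with inputs $e_1(t)$, $e_2(t)$:

$$\dot x=\alpha[y-h(x)+e_1],\qquad \dot y=\gamma[x+z-cy+e_2],\qquad \dot z=-\beta y. \tag{9}$$

Assume that it satisfies (4) with $N=1$ and $C=c$. Without inputs, a positive eigenvalue at the origin solves

$$F_c(s)=A,\qquad F_c(s)=\frac s\alpha-\frac{s}{s^2/\gamma+cs+\beta}.$$

For $s\ge0$ we have $F_c'\ge1/\alpha-1/\beta>0$. Hence there is exactly one such eigenvalue $s_0$, and $s_0>\alpha A$. The three eigenvalues have sum $\alpha A-\gamma c$ and positive product, so the other two have negative real parts. Let $w$ be the eigenvector for $s_0$ with $x$ component $1$.

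**Lemma 1.**

(a) Without inputs, the solution leaving the origin along $w$ converges to $(x_*,0,-x_*)$.

(b) There are $\delta_1\in(0,A)$ and $R,\kappa>0$ with the following property. If $|W(0)|\le\delta_1$, then, for as long as $|e_1|,|e_2|\le\delta_1$, we have $|W|\le R$. Moreover, $x\dot x\ge\kappa$ when $|x|$ first reaches $1$, and $x$ does not vanish afterwards.

*Proof.* Use the function $V$ of the circuit without inputs. Along the solution $e^{s_0t}w$, $t\le0$, it decreases strictly from $0$, so $V(w)<0$. On the plane $x=0$ we have $V=S\ge0$. Hence $x$ stays positive, and Theorem 2 gives (a).

Put $\eta=-V(w)/2$. At steady states, $V=0$ or $V\le-2\eta$. The compact level set $V=-\eta$ therefore contains no steady state, and $\dot V<0$ on it. This inequality survives sufficiently small inputs. Thus $\{V\le-\eta\}$ is a compact trapping region that does not meet $x=0$.

Until $|x|$ reaches $1$, the equations are linear. Write $W=\mu(t)w+W_s$, with $W_s$ in the stable subspace. Variation of constants gives $|W_s|\le K\delta_1$, uniformly in time. Hence $|\mu|\le1+K\delta_1$, and the exit point is $\pm w+O(\delta_1)$. For small $\delta_1$ this point lies in the trapping region, and there $x\dot x=s_0+O(\delta_1)$. ∎

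We say that the network has the **no-return property** if, for some $\kappa>0$ and all sufficiently small initial data:

1. When $|x_i|$ first reaches $1$, we have $x_i\dot x_i\ge\kappa$, and $x_i$ keeps its sign from then on.
2. At all times, $|r_ig(Lx)_i|\le A_i-\kappa$.

**Lemma 2.** Let $g\ge0$. On every graph, the no-return property holds in each of the following cases.

(a) Each circuit satisfies (4) on its own with $c=1+r_id$, and $dm\le\delta$, $g\lambda\le\delta$. Here $\delta>0$ depends only on $d$ and the parameters of the individual circuits. For identical circuits it is independent of $N$ and of the graph.

(b) The circuits are identical, $c_\parallel\ge2\sqrt\beta$, and

$$\omega:=\frac6{c_\parallel}+2g\lambda<\frac{AB}{2A+B}.$$

*Proof.* Since $L_{ii}\le\lambda$, we have $|(Lx)_i|\le2\lambda\max_j|x_j|$.

(a) Circuit $i$ obeys (9) with $e_1=r_ig(Lx)_i$ and $e_2=r_idm\bar y$. Take common constants $\delta_1,R$ in Lemma 1. While all $|W_j|\le R+1$, the inputs are at most $2r_i\delta(R+1)$, which is below $\delta_1$ for small $\delta$. Lemma 1 then gives $|W_j|\le R$. So these bounds hold for all time, and Lemma 1 yields both assertions.

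(b) Let $\Gamma_c$ solve $\ddot\Gamma+c\dot\Gamma+\beta\Gamma=0$ with $\Gamma(0)=0$, $\dot\Gamma(0)=1$. For $c\ge2\sqrt\beta$, it rises to a single maximum and then decays to zero. The identity $\dot\Gamma+c\Gamma+\beta\int_0^t\Gamma=1$ bounds this maximum by $1/c$. Hence $\int_0^\infty|\dot\Gamma_c|\le2/c$.

Separating the mean in (2b) and (2c) gives the convolution formula

$$y_i=\dot\Gamma_{c_\perp}*(x_i-\bar x)+\dot\Gamma_{c_\parallel}*\bar x+O(\varepsilon).$$

The hypothesis allows us to choose $R$ with $(A+B)/(B-\omega)<R<A/\omega$. While all $|x_j|\le R$,

$$|y_i|+|g(Lx)_i|\le\omega R+O(\varepsilon).$$

At $|x_i|=R$, Eq. (2a) then points inward, so the bound persists. At $|x_i|=1$ it gives $x_i\dot x_i\ge\alpha(A-\omega R)-O(\varepsilon)>0$. Both assertions follow. ∎

Under (4), (8) and no-return, the limiting state satisfies $|h_i(x_i)|<A_i$, so it has no $|x_i|=1$. Theorem 2 then gives $P_{AD}+P_{OD}=1$.

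Now define, for $s>0$, the symmetric matrices

$$G(s)=s\left(s^2Q+sC+\boldsymbol\beta\right)^{-1},\qquad M(s)=s\boldsymbol\alpha^{-1}-\operatorname{diag}(A_i)-g\Lambda-G(s).$$

Let $T$ be the first time at which some $|x_i|$ equals $1$.

**Lemma 3.** Assume (4) and (8). Let $M(s)n=0$ with $s>0$ and $n\ne0$, and put

$$\psi=n\cdot\boldsymbol\alpha^{-1}X+G(s)n\cdot(QY+Z/s).$$

(a) For small initial data, $|\psi(0)|\le Ke^{-sT}$.

(b) Suppose also that no-return holds and that all $n_i\ne0$. If the solution converges to an AD or OD state in which all $n_ix_i$ have the same sign, then $|\psi(0)|\ge K^{-1}e^{-sT}$.

*Proof.* Put $q=G(s)n$, so that $(sQ+C+\boldsymbol\beta/s)q=n$. Using this and $M(s)n=0$ in (3), we find

$$\dot\psi=s\psi-\sum_i\tilde n_i\varphi(x_i),\qquad \tilde n_i=\frac{(A_i+B_i)\,n_i}{\sqrt{r_i}}.$$

The solution is bounded, so integration gives the sum rule

$$\psi(0)=\int_T^\infty e^{-st}\sum_i\tilde n_i\varphi(x_i(t))\,dt. \tag{10}$$

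The uniform bound on solutions proves (a).

In (b), no-return implies that $\varphi(x_i(t))$ is always zero or of the final sign of $x_i$. Thus no cancellation occurs in (10). The first circuit to exit does so with speed at least $\kappa$, and its speed is uniformly Lipschitz in time. It therefore has $|\varphi|\ge\kappa(t-T)/2$ on an interval $[T,T+t_0]$ of fixed length. This interval alone supplies the lower bound. ∎

### C. The transition in identical circuits

For identical circuits, the linearization at the origin splits along the modes $v_k$. Each block is a single circuit, with one positive eigenvalue $s_k$ given by

$$F_{c_\parallel}(s_1)=A,\qquad F_{c_\perp}(s_k)=A+g\lambda_k\quad(k\ge2).$$

Since $F_c$ is increasing, $s_2\le\dots\le s_N$. Also, $s_N-s_1$ has the sign of $g\lambda-[F_{c_\perp}(s_1)-F_{c_\parallel}(s_1)]$, which is the sign of $g-g_c$ for

$$\boxed{\,g_c=\frac{dm\,s_1^2}{\lambda\,(s_1^2+c_\parallel s_1+\beta)(s_1^2+c_\perp s_1+\beta)}\,} \tag{11}$$

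Note that $s_1$ depends neither on $g$ nor on the graph.

**Theorem 3.** Consider identical circuits on a connected graph, with $\alpha<\beta$, condition (5), and $0\le g\lambda<B$.

(a) If $g<g_c$, then $1-P_{AD}\le K\varepsilon^{s_1/s_N-1}\to0$.

(b) Suppose that no-return holds, for instance in either case of Lemma 2. If $g>g_c$, then $P_{OD}\to1$, and

$$1-P_{OD}=P_{AD}\asymp\varepsilon^\nu,\qquad \nu=\sum_{k=2}^N\max\left(\frac{s_k}{s_1}-1,\,0\right)>0. \tag{12}$$

If $g<g_c$, then $P_{OD}\asymp\varepsilon^{s_1/s_N-1}$.

(c) Suppose instead that $\lambda$ is simple and has an eigenvector $\chi$ with entries $\pm1$. If $g>g_c$, the network converges to one of the OD states

$$x=\pm\frac{A+B}{B-g\lambda}\,\chi \tag{13}$$

with probability at least $1-K\varepsilon^{s_N/s'-1}\to1$, where $s'=\max(s_1,s_{N-1})$.

For $N=2$, the exponents in (a) and (c) are exact.

Part (c) covers every connected regular bipartite graph, including the pair of [9], even rings and hypercubes. In Lemma 2(a) the permitted range of $g$ contains both sides of the threshold, because $g_c\lambda<dm\le\delta$. The same is true in Lemma 2(b) if $8/c_\parallel<AB/(2A+B)$, because $g_c\lambda<1/c_\parallel$.

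*Proof.* We have $M(s_k)v_k=0$. Let $\psi_k$ be the corresponding functional of Lemma 3. It is a left eigenvector of the $k$th block for the simple eigenvalue $s_k$. Let $E_k$ be the right eigenvector of that block with $\psi_k(E_k)=1$. Up to time $T$, the state equals

$$\sum_k\psi_k(0)e^{s_kt}E_k+O(\varepsilon). \tag{14}$$

*Step 1: rays that lie in a basin.* The synchronous subspace is invariant and carries the circuit (9) with $c=c_\parallel$ and no inputs. By Lemma 1(a), the points $\pm\rho E_1$ converge to AD for small $\rho>0$.

In case (c), the subspace $W_i=\chi_iW$ is also invariant, because $h$ is odd, $\sum_i\chi_i=0$ and $L\chi=\lambda\chi$. It carries (9) with $c=c_\perp$ and with $A,B$ replaced by $A+g\lambda$, $B-g\lambda$. Hence the points $\pm\rho E_N$ converge to the states (13).

By Theorem 2, these limits have open basins in the full phase space.

*Step 2: a cusp inside each basin.* Let $j=1$, or $j=N$ in case (c). Fix $\rho$ so that $\rho E_j$ has all $|x_i|\le1/2$. Suppose that $\psi_j(0)\ne0$ and

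$$|\psi_k(0)|\le\eta\,|\psi_j(0)|^{s_k/s_j}\quad\text{for all }k\ne j. \tag{15}$$

Until $|\psi_j(0)|e^{s_jt}$ reaches $\rho$, the other terms in (14) are $O(\eta+\varepsilon)$. For a small fixed $\eta$, the solution therefore stays in the inner region until then, and it enters the basin containing $\pm\rho E_j$.

*Step 3: the probability of the cusp.* Write $\psi_k(0)=\varepsilon\xi_k$. The $\psi_k$ are linearly independent. Hence $(\xi_1,\dots,\xi_N)$ has a bounded, compactly supported density, which is bounded below near $0$. Condition (15) becomes

$$|\xi_k|\le\eta\,\varepsilon^{s_k/s_j-1}|\xi_j|^{s_k/s_j}.$$

Restricting $\xi_j$ to a fixed small interval away from zero shows that

$$\Pr[(15)\text{ holds}]\ge K^{-1}\prod_{k\ne j}\varepsilon^{\max(s_k/s_j-1,\,0)}. \tag{16}$$

If $s_j$ exceeds all the other rates, failure of (15) forces $|\xi_j|\le K\varepsilon^{s_j/s_k-1}$ for some $k\ne j$. This proves (a) and (c). Inequality (16) gives exactness for $N=2$, and also the lower bound in (12).

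*Step 4: a cusp containing all small data that end in AD.* Assume no-return, and suppose that the solution converges to AD. Apply Lemma 3(b) with $n=v_1$, and Lemma 3(a) with $n=v_k$. Eliminating $T$ gives

$$|\psi_k(0)|\le K|\psi_1(0)|^{s_k/s_1},\qquad\text{that is,}\qquad |\xi_k|\le K\varepsilon^{s_k/s_1-1}|\xi_1|^{s_k/s_1}. \tag{17}$$

Since $\xi_1$ and the density are bounded, $P_{AD}\le K\varepsilon^\nu$. This completes (12).

For $g<g_c$, inequality (17) with $k=N$ fails when $|\xi_N|$ exceeds a small constant and $|\xi_1|$ is below a sufficiently small multiple of $\varepsilon^{s_1/s_N-1}$. This event has probability at least $K^{-1}\varepsilon^{s_1/s_N-1}$, and it leads almost surely to OD. Part (a) gives the matching upper bound. ∎

On the complete graph, $\nu=(N-1)(s_N/s_1-1)$. At fixed $g\lambda$, the exponent thus grows in proportion to $N-1$.

The limits in (a) and (c) need only two facts: the leading eigenvalue is simple, and $\pm\rho E_j$ lie in basins of exponentially stable states. Given these, for almost every $\Xi$ the solution passes arbitrarily close to one of $\pm\rho E_j$ as $\varepsilon\to0$. Both facts persist under small changes of the parameters. So, for fixed $g\ne g_c$, these limits survive sufficiently small mismatch.

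The same argument gives $P_{AD}\to1$ for every $g<0$. The Hessian at AD is then still positive definite. A transverse block with $A+g\lambda_k>0$ has $s_k<s_1$. Any other transverse block has no eigenvalue with positive real part, by (7) with $c=c_\perp$ and $b=-\alpha(A+g\lambda_k)\ge0$.

### D. The transition in non-identical circuits

For a weakly coupled pair, the threshold can be found without assuming that the mismatch is small.

**Theorem 4.** Let two circuits be joined by a unit link. Suppose that (4) holds at $m=0$, and that their growth rates at $m=g=0$ differ. Let $s_a>s_b$ be the roots of $\det M(s)=0$ that continue these two rates. There are $m_0,g_0>0$ such that, for $0<m\le m_0$, the equation

$$g=\frac{dm}{2}\,\frac{s_b^2}{\det\left(s_b^2Q+s_bC+\boldsymbol\beta\right)} \tag{18}$$

has exactly one solution $g_c$ in $(0,g_0)$. The pair reaches AD for $0\le g<g_c$ and OD for $g_c<g\le g_0$, each with probability $1-O(\varepsilon^{s_a/s_b-1})$.

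*Proof.* For small $m$ and $g$, conditions (4) and (8) hold, and Lemma 2(a) gives no-return.

At $m=g=0$, the matrix $M(s)$ is diagonal, and each diagonal entry is increasing with one simple positive zero. So $s_a$ and $s_b$ depend smoothly on $(m,g)$. Label the faster circuit $1$. By continuity, $M_{11}(s_b)<0$.

A null vector of $M(s_b)$ is $n=(M_{12},-M_{11})$, and

$$M_{12}(s_b)=\sqrt{r_1r_2}\left[g-\frac{dm}{2}\,\frac{s_b^2}{\det\left(s_b^2Q+s_bC+\boldsymbol\beta\right)}\right].$$

The subtracted term is positive, and both it and its $g$ derivative are $O(m)$. Fix $g_0$ small and then take $m_0$ small. The bracket is then strictly increasing on $[0,g_0]$ and has one zero $g_c$ inside this interval.

The components of $n$ have equal signs for $g>g_c$ and opposite signs for $g<g_c$. Hence Lemma 3(b) applies to solutions ending in AD when $g>g_c$, and to solutions ending in OD when $g<g_c$. In either case it gives $e^{-s_bT}\le K\varepsilon$.

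Let $\psi_a$ be the nonzero functional belonging to $s_a$. Lemma 3(a) now gives $|\psi_a(0)|\le K\varepsilon^{s_a/s_b}$. This event has probability $O(\varepsilon^{s_a/s_b-1})$. Since $P_{AD}+P_{OD}=1$, the theorem follows. ∎

For identical circuits, (18) reduces to (11), because the two rates coincide at the threshold.

## IV. COMPARISON WITH REPORTED SIMULATION AND EXPERIMENT

The identical circuits simulated in [9] have $\alpha=10$, $\beta=18.43$, $d=0.6$ and $m=0.35$, so $c_\parallel=1.39$. Condition (5) holds, narrowly, because

$$(\alpha+c_\parallel^2)^2<142.38<142.43<4\beta c_\parallel^2,$$

which gives $(\sqrt\beta-c_\parallel)^2<\beta-\alpha$. Using $s^2+\beta\ge2s\sqrt\beta$ in (11), with $\lambda=2$, we obtain

$$0<g_c\le\frac{dm}{2(2\sqrt\beta+c_\parallel)(2\sqrt\beta+c_\perp)}<1.04\times10^{-3}$$

for every diode of the form (1).

For any $A>0$ and $B>0.06$, Theorem 3 therefore gives AD at $g=0$ and OD at $g=0.015$ and $g=0.03$. By (13), the separation of the two levels grows with $g$. This is the sequence reported in [9], and the bound explains why very weak direct coupling suffices. That paper does not list its initial conditions or simulated slopes, so we do not claim to reconstruct its runs.

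The mechanism differs from the one proposed there. The origin is unstable throughout, and AD is the state $x_i\equiv\pm x_*$, which remains stable up to $g=B/2$.

The non-identical example of [9] has $m=0.35$ and

$$(\alpha_i)=(10,\,10.5),\quad (\beta_i)=(18.63,\,17.5),\quad (\gamma_i)=(1,\,1.05),\quad (d_i)=(0.8,\,0.76).$$

Take $\sigma=0.226$ and $\theta=0.147$. Then $a^2=0.375769$, and the first inequality in (4) holds. Also $(\sigma Q+\theta^2\boldsymbol\alpha)/(2\theta)<1.504\,I$, while $C_{11}=1.66$, $C_{22}=1.627$ and $C_{12}^2=0.01862$. Since $0.156\times0.123>0.01862$, the second inequality holds as well. With $g_i\propto r_i$ as in (2), this pair is quenched from every initial state whenever (8) holds.

The hardware result requires a caution. By Kirchhoff's law, a passive resistor between the $x$ nodes corresponds to $g<0$, opposite to the sign in the equations of [9]. For that sign, identical circuits satisfying (5) select AD. Our results thus do not explain the splitting observed with a passive resistor. They predict the transition for a negative coupling conductance.

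## V. CONCLUSION

We have proved a sharp AD-OD transition in MFD and directly coupled Chua's circuits. Condition (5) is necessary and sufficient for quenching to hold for every diode. Within the quenched regime, AD and OD coexist, and the state reached at switch-on changes at the coupling (11). The graph enters this threshold only through its largest Laplacian eigenvalue. The rest of the spectrum appears in the exponent (12). For a weakly coupled mismatched pair, the threshold is given by (18).

The selection results concern small initial data. On general graphs, the OD half is proved under the conditions of Lemma 2, whose constant $\delta$ we have not evaluated. Whether it holds on every graph throughout the range (5) remains open.
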